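\documentclass[prb,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}

\title{Asymptotically exact hyperfine switching of a deep donor in Si\\ in the presence of a gate potential and interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we determine how the contact hyperfine coupling of a donor in silicon depends on $A$-gate voltage, donor depth $d$ and back gate depth, in the limit of large $d$. We use effective mass theory with six anisotropic valleys, an arbitrary short range central cell, image charges, and a planar, strip or localized gate. We prove that the hyperfine curve converges uniformly to a two-level step, and we obtain its position and its exponentially small width, including the prefactor. The central cell enters only through the binding energy and one amplitude of the bulk wave function. For a planar gate without image charges, the tunnel coupling that sets the width is an explicit multiple of $d^{\nu-13/12}\exp[-\frac23\beta d+\frac23a_1(\beta d)^{1/3}]$. Here $-a_1$ is the first zero of the Airy function, and for phosphorus $\nu=1.45$ and $1/\beta=0.96$\,nm.
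\end{abstract}

\maketitle

\section{\label{sec:one}Introduction}

In Kane's quantum computer\cite{kane} a nuclear spin is addressed by drawing the donor electron toward an $A$-gate, which changes the contact hyperfine coupling $A$. The flip-flop qubit\cite{tosi} works at the bias where the electron is shared equally between the donor and the Si/SiO$_2$ interface. The design of such devices depends on where the hyperfine coupling switches off and on how sharply it does so.

Kettle \emph{et al.}\cite{kettle} computed $A$ as a function of gate voltage, donor depth and back gate depth, by diagonalizing the anisotropic one-valley Hamiltonian\cite{kohn,faulkner} in a basis of deformed hydrogenic orbitals. They found that the interfaces make $A$ asymmetric in the voltage, and that the electron of a deep donor leaves the nucleus almost entirely above a threshold. Smit \emph{et al.}\cite{smit} and Martins \emph{et al.}\cite{martins} also found an abrupt transfer for deep donors. The small quadratic shift below the threshold has since been treated by multivalley and tight-binding methods,\cite{friesen,rahman07,pica} which now agree well with experiment.

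The threshold region has been studied variationally and numerically. The closest work to ours is that of Calder\'on \emph{et al.},\cite{calderon06} who computed the anticrossing gap from two trial functions and later included valley interference.\cite{calderon08} They noted that their tunneling times could not be fitted by the isotropic WKB formula, and suggested the anisotropy and the bound final state among the possible reasons. Atomistic calculations\cite{rahman09,tosi} give the gap one device at a time, and Tosi \emph{et al.}\cite{tosi} fit the computed hyperfine curve to a two-level form. Recent device studies take the tunnel coupling as an input.\cite{koh,donofrio}

Here we derive the two-level curve from the six-valley equation and calculate its tunnel coupling with a relative error that vanishes at large depth. To our knowledge no asymptotically exact expression for this coupling has been given before, even for one valley. The result includes the mass anisotropy, the Coulomb tail, the image charges and the lateral confinement by the gate.

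Several ideas are borrowed. The description of the atom by the amplitude of its tail comes from the theory of field ionization.\cite{smirnov,ppt} The reduction to a small matrix is standard in multiple well problems,\cite{helffer} and has recently been carried out for pairs of singular wells described by Airy functions.\cite{bonthonneau} The use of the ground state diffusion to study tunneling goes back to Ref.~\onlinecite{jona}. The difficulty specific to the donor is to follow the interface state, whose widths scale with different powers of $d$, across the barrier and into an anisotropic Coulomb well.

In Sec.~\ref{sec:two} we describe the bulk donor and its tail. Section~\ref{sec:three} adds the gate and the interfaces and finds the amplitude of the interface state at the donor. The hyperfine curve is obtained in Sec.~\ref{sec:four}, and Sec.~\ref{sec:five} discusses its implications and limits.

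\section{\label{sec:two}The bulk donor and its tail}

Lengths are in units of $31.7$\,\AA\ and energies in units of $19.94$\,meV. The donor is at the origin, $\bm r=(\rho,z)$ and $\rho=(x,y)$. The wave function has $N=1$ or $N=6$ valley components. The kinetic operator $\mathcal T$ is diagonal in the valleys. In the $\pm z$ valleys, and for $N=1$, it is
\[
\mathcal T_z=-\partial_x^2-\partial_y^2-\gamma\,\partial_z^2 ,
\]
and in the other valleys the axes are permuted. In silicon $\gamma=m_\perp/m_\parallel=0.2079$. We allow any $0<\gamma<1$, and also $\gamma=1$ when $N=1$. The bulk Hamiltonian is
\begin{equation}
H_b=\mathcal T-\frac2r+K_0 .
\end{equation}
The central cell $K_0$ is any symmetric operator that acts only inside a fixed ball and is bounded from the Sobolev space $H^1$ to $L^2$. It may be nonlocal, may couple the valleys, and may have a $1/r$ singularity. The bulk Hamiltonian of Ref.~\onlinecite{kettle} is the case $N=1$, $K_0=0$.

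We assume that the normalized ground state $\psi$, of energy $-\kappa^2$, is nondegenerate and has $\langle\psi,z\psi\rangle=0$, as an $A_1$ state does. The hyperfine coupling of a normalized state $\Psi$, relative to the bulk value, is
\begin{equation}
A/A_0=|\bm\alpha\cdot\Psi(0)|^2/|\bm\alpha\cdot\psi(0)|^2 ,
\end{equation}
where $\bm\alpha$ holds the Bloch amplitudes at the nucleus and $\bm\alpha\cdot\psi(0)\ne0$. We put
\begin{equation}
\beta=\kappa/\sqrt\gamma,\qquad \nu=1/(\kappa\sqrt\gamma).
\end{equation}

We separate a weak long range potential from a strong local one:
\[
H_b=\mathcal T-U_R+K,\qquad U_R=\frac{2}{\max(r,R)},\qquad K=K_0-\frac2r+U_R .
\]
The radius $R$ is large but independent of $d$, and $K$ acts only in $r\le R$. No final result depends on $R$. With $c_R=\nu(1-\ln R)$,
\begin{equation}\label{cR}
\frac\nu2\int_0^LU_R(z\hat z)\,dz=\nu\ln L+c_R\qquad(L\ge R).
\end{equation}
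Throughout, $c$ and $C$ are positive constants independent of $d$.

Let $B_\tau$ be the Brownian motion with generator $-\mathcal T_z$ started at the origin, and let $m(\tau)$ be the least concave majorant of $|B_\tau|$ on $[0,\infty)$. The first lemma controls the Coulomb potential along a random path that leaves the donor.

\begin{lemma}\label{path}
Fix $c_1>0$, take $R$ large enough, and let $r\le R+1$. Suppose that two paths on $[0,T]$ satisfy $|Y_\tau|\ge c_1\tau$ and $|X_\tau-Y_\tau|\le2r+3m(\tau)$. Then
\begin{equation}\label{ratio}
\exp\int_0^T[U_R(X_\tau)-U_R(Y_\tau)]\,d\tau
\end{equation}
is bounded by a square integrable random variable that is the same for all $\bm r,T,X,Y$. Suppose further that $T\to\infty$, $Y_\tau\to-2\tau\hat z/\nu$ and $X_\tau-Y_\tau\to\bm r+B_\tau$ for each $\tau$. Then (\ref{ratio}) converges in mean to a limit $I(\bm r)>0$ that does not depend on the sequence of paths.
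\end{lemma}

\pf The variable $N_1=\sup|B_\tau|/(1+\tau)^{3/5}$ has a Gaussian tail, and $N_2=\sup(|B_\tau|-c_1\tau/12)$ has an exponential tail. Both $N_1(1+\tau)^{3/5}$ and $N_2+c_1\tau/12$ majorize $m$. For $\tau\ge\tau_*=1+4(2r+3N_2)/c_1$ we therefore have $|X_\tau-Y_\tau|\le c_1\tau/2$, and the integrand has modulus at most $C(r+N_1\tau^{3/5})/\tau^2$. Before $\tau_*$ its modulus is at most $2/R$. The integral is thus at most $2\tau_*/R+C(r+N_1)$, whose exponential is square integrable for large $R$. Dominated convergence, first in $\tau$ and then in the expectation, gives the limit. \epf

Define $\Phi(\bm r)=e^{c_R-\beta z}\,\mathbb E\,I(\bm r)$. Let $\bm e$ be a unit vector in the span of the $\pm z$ valleys, with $\bm e=1$ if $N=1$.

\begin{lemma}\label{tail}
The tail amplitude
\begin{equation}\label{Z}
Z=\lim_{L\to\infty}L^{1-\nu}e^{\beta L}\,\bm e^\dagger\psi(-L\hat z)
\end{equation}
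exists, and $4\pi Z=-\int\Phi\;\bm e^\dagger K\psi\,d^3r$.
\end{lemma}

\pf We have $\bm e^\dagger\psi=-(\mathcal T_z-U_R+\kappa^2)^{-1}\bm e^\dagger K\psi$. By the Feynman--Kac formula,\cite{simonbook} the kernel of this resolvent between $\bm r$ and $-L\hat z$ is
\[
\int_0^\infty dT\,e^{-\kappa^2T}p_T(\bm r,-L\hat z)\;\mathbb E\exp\int_0^TU_R(X_\tau)\,d\tau .
\]
Here $p_T$ is the free heat kernel, $Y_\tau=-L\tau\hat z/T$, and $X_\tau=Y_\tau+(1-\tau/T)\bm r+B_\tau-(\tau/T)B_T$.

Without the expectation, the integral equals $e^{-\beta(L+z)}[1+o(1)]/4\pi L$. Its integrand is proportional to $T^{-3/2}\exp[-\kappa^2(T-T_L)^2/T]$, with $T_L=\nu L/2+O(1)$. For $|T-T_L|\le L^{2/3}$, Lemma~\ref{path} and Eq.~(\ref{cR}) show that the expectation is $L^\nu e^{c_R}[\mathbb E I(\bm r)+o(1)]$. For the other $T\le\nu L$ it is at most $CL^{2\nu}$, while these times have relative weight $O(e^{-cL^{1/3}})$. For $T>\nu L$ it is at most $e^{2T/R}$, while the exponential weight is at most $e^{-\kappa^2T/5}$. The kernel is therefore $L^{\nu-1}e^{-\beta L}[\Phi(\bm r)+o(1)]/4\pi$, with bounded convergence on $r\le R$. \epf

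For $N=1$ and $K_0=0$ we have $K\le0$ and $\psi>0$, so $Z>0$.

\section{\label{sec:three}Including the gate potential and the interfaces}

\subsection{The device}

Let $s=z+d$ be the distance from the (001) oxide interface. The silicon occupies $0<s<D=\lambda d$, with $\lambda>1$ fixed, and the wave function vanishes at the oxide and at the back gate. The shape of the device is held fixed as $d$ grows. With $\xi=\rho/d$ and $\sigma=s/d$,
\begin{equation}\label{H}
H(G)=H_b+G\,[\phi(\xi,\sigma)-1]+\frac qs-\frac{w(\xi,\sigma)}d+\frac\Delta d\,\one_{s<d/2}\;\bm e'\bm e'^\dagger .
\end{equation}
The bias $G$ is the drop in gate potential energy from the donor to the oxide, and is proportional to the $A$-gate voltage. The term $q/s$, with $q\ge0$, is the repulsion of the electron by its image in the oxide. The function $w$ contains the other image potentials, taken to be smooth in the layer. The last term is present only for $N=6$. It models the interface valley splitting, which is proportional to the field and hence to $1/d$: the $z$-valley combination $\bm e'$ orthogonal to $\bm e$ is raised, with $\Delta>0$ fixed. The vector $\bm e$ may depend on $d$.

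The functions $\phi$ and $w$ are smooth, bounded together with their derivatives, and even in each lateral coordinate. We make three assumptions.

(i) The axial profile $\phi_0(\sigma)=\phi(0,\sigma)$ has $\phi_0(0)=0$, $\phi_0(1)=1$ and $\phi_0'>0$ on $[0,\lambda]$.

(ii) The function $\phi$ depends on $k$ of the lateral coordinates, called $\xi'$. Thus $k=0$ for a planar gate, $1$ for a strip and $2$ for a localized gate. We require $\phi\ge\phi_0$ and $\phi(\xi,0)\ge c\min(|\xi'|^2,1)$.

(iii) The donor confines the electron along the remaining coordinates $\xi''$. That is, $\mathcal U(\xi)=2(1+|\xi|^2)^{-1/2}+w(\xi,0)$ satisfies $\mathcal U(0)-\mathcal U(\xi'')\ge c\min(|\xi''|^2,1)$ on $\xi'=0$.

For $i=x,y$ define $\omega_i(\sigma)\ge0$ by $\omega_i^2=\frac12\kappa^2\partial_{\xi_i}^2\phi(0,\sigma)$. This vanishes along $\xi''$. Put
\begin{equation}\label{f0}
f_0=\frac{(\Omega_x\Omega_y)^{1/4}}{\sqrt\pi},\qquad
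\Omega_i=\begin{cases}\omega_i(0)/d&\text{along }\xi',\\[2pt]
[-\partial_{\xi_i}^2\mathcal U(0)/2d^3]^{1/2}&\text{along }\xi''.\end{cases}
\end{equation}
This will be the peak value of the lateral wave function at the interface. It is of order $d^{-3/4+k/8}$.

Let $v(\sigma)=(2/\nu)\sqrt{\phi_0(\sigma)}$, which is the speed under the barrier. Let $\Lambda_i$ solve
\begin{equation}\label{ric}
v\,\frac{d\Lambda_i}{d\sigma}=2(\omega_i^2-\Lambda_i^2),\qquad\Lambda_i(0)=\omega_i(0).
\end{equation}
The solution is unique because $1/v$ is integrable, and it stays between $0$ and $\max\omega_i$. Finally, define
\begin{equation}\label{J}
J=\int_0^1\bigg\{\frac1{v(\sigma)}\Big[\frac{2\sigma}{1-\sigma}+w(0,\sigma)-w(0,0)-\sum_i\big(\Lambda_i(\sigma)-\omega_i(0)\big)\Big]-\frac\nu{1-\sigma}\bigg\}d\sigma .
\end{equation}

We fix $G_{\max}>\kappa^2$. Unless stated otherwise, the estimates in this section are uniform for $\kappa^2/2\le G\le G_{\max}$.

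\subsection{Motion normal to the interface}

Let $\chi>0$ be the normalized ground state, and $E_\perp$ the energy, of the one-dimensional problem
\begin{equation}\label{chi}
-\gamma\chi''+W\chi=E_\perp\chi,\qquad W(s)=G\phi_0(s/d)+q/s,\qquad\chi(0)=\chi(D)=0 .
\end{equation}
Write $h=-\gamma\partial_s^2+W-E_\perp$ and $b=-\chi'/\chi$. We use $\langle\cdot\rangle$ for the average with weight $\chi^2$, and put $\bar s=\langle s\rangle$.

We have $W\ge cs/d$, and $\sqrt d\,W(x\sqrt d)\to G\phi_0'(0)x+q/x$, which has a single minimum on $x\ge0$. Trial functions whose width is a small multiple of $\sqrt d$ then give
\begin{equation}\label{Eperp}
E_\perp=\inf W+o(d^{-1/2})=O(d^{-1/2}),\qquad\bar s\le C\sqrt d .
\end{equation}

\begin{lemma}\label{oned}
We have $b'\ge c/d$ on $(0,D)$. The zero $s_*$ of $b$ is at most $C\sqrt d$, and
\begin{equation}\label{b}
b(s)=\sqrt{G\phi_0(s/d)/\gamma}+O(d^{-1/4})\qquad(s_*\le s<D-\sqrt d).
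\end{equation}
\end{lemma}

\pf Equation~(\ref{chi}) gives $b'=b^2-(W-E_\perp)/\gamma$ and $(b'\chi^2)'=-W'\chi^2/\gamma$. If $q=0$, then $W'\ge c/d$ everywhere. If $q>0$, this holds for $s\ge C_1\sqrt d$, and $W''\ge cd^{-3/2}$ for smaller $s$. So $W'$ changes sign at most once, from negative to positive. Since $b'\chi^2\to\chi'^2>0$ at both walls, $b'$ is positive, and it diverges at the walls.

At the minimum of $b'$, the conditions $b''=0$ and $b'''\ge0$ read $2\gamma bb'=W'$ and $2\gamma b'^2\ge W''$. If $q>0$ and $s\le C_1\sqrt d$ there, the second gives $b'\ge cd^{-3/4}$. Otherwise the first, with $b^2\le b'+C$, gives $b'\ge c/d$.

At $s_*$ we have $W=E_\perp-\gamma b'<E_\perp$. Hence $s_*\le C\sqrt d$, and $q/s\le E_\perp$ for $s\ge s_*$. Put $p=\sqrt{G\phi_0/\gamma}$. For $s\ge s_*$, positivity of $b'$ gives $b^2\ge p^2-E_\perp/\gamma$, which is the lower bound in (\ref{b}). On $[s,s+\sqrt d]$ we have $b'\ge b^2-p_1^2$, where $p_1=p(s+\sqrt d)$. If $b(s)$ exceeded $p_1+d^{-1/2}$, then $b'\ge(b-p_1)^2$ would make $b$ diverge inside this interval. Since $p_1\le p(s)+Cd^{-1/4}$, the upper bound follows. \epf

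Because $1/D\le\chi(s_*)^2\le C$, integration of (\ref{b}) gives
\begin{equation}\label{logchi}
\ln\chi(d)=-d\int_0^1\sqrt{G\phi_0/\gamma}\;d\sigma+O(d^{3/4}).
\end{equation}
In the same way, the weight of $\chi^2$ in $s>d/2$ is exponentially small.

We need four inequalities for real functions $g(s)$. The norms in them have weight $\chi^2$, so that $\gamma\|g'\|^2$ is the expectation of $h$ in the state $\chi g$:
\begin{align}
\|g-\langle g\rangle\|^2&\le Cd\,\|g'\|^2,\label{i1}\\
\|(s-\bar s)g\|^2&\le Cd\,\|g\|^2+Cd^2\|g'\|^2,\label{i2}\\
|\langle(s-\bar s)g^2\rangle|&\le Cd\,\|g\|\,\|g'\|,\label{i3}\\
\|\one_{s>d/2}\,g\|^2&\le C\|g'\|^2+Cd^{-2}\|g\|^2.\label{i4}
\end{align}
The first is the Brascamp--Lieb inequality\cite{bl} $\mathrm{Var}\,g\le\langle g'^2/2b'\rangle$. It shows that $h$ has a gap of at least $c/d$. For the second, integrate $[(s-s_*)g^2\chi^2]'$ over $(0,D)$ and use $(s-s_*)b\ge c(s-s_*)^2/d$. For the third, write the average as $\langle(s-\bar s)(g-\langle g\rangle)(g+\langle g\rangle)\rangle$ and apply the first two. For the fourth, let $\theta(s/d)$ rise smoothly from $0$ at $s=d/4$ to $1$ at $s=d/2$. Then $\langle b\,\theta^2g^2\rangle=\langle\theta g(\theta g)'\rangle$, and $b\ge c$ on the support of $\theta$.

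Suppose that $|a'|\le\mu/d$ and $|a''|\le\mu/d^2$, with $\mu$ below a small constant. Taylor's formula with (\ref{i2}) and (\ref{i3}) gives the operator inequality
\begin{equation}\label{freeze}
a(s)\ge a(\bar s)-h/8-C(\mu^2+\mu/d).
\end{equation}

\subsection{The interface state}

The operator $H_{\rm out}=H(G)-K$ does not mix $\bm e$, $\bm e'$ and the four other valleys. On the component $\bm e$ it equals $E_\perp-G+\mathcal H$, where
\[
\mathcal H=-\nabla_\rho^2+h+P-U,\qquad P=G(\phi-\phi_0)\ge0,\qquad U=U_R+w/d .
\]
We compare $\mathcal H$ with a separable operator. Let $\bar P=P(\rho,\bar s)$. By (ii) and evenness, $\bar P$ lies between two positive multiples of $\min(|\xi'|^2,1)$, and $|\partial_s^jP|\le C\bar P/d^j$ for $j=1,2$. Put $\tilde P=c_0\tanh(\bar P/c_0)$ with $c_0$ small. Applying (\ref{freeze}) at fixed $\rho$ to $a=P\tilde P/\bar P\le P$ gives
\[
P\ge P^--h/8-C\tilde P/d,\qquad P^-=\tilde P-C_2\tilde P^2\ge\tilde P/2 .
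\]
The function $U$ differs from its tangent at $\bar s$, whose slope is $O(d^{-2})$, by at most $C(s-\bar s)^2/d^3+(2/R)\one_{s>d/2}$. For large $R$, Eqs.~(\ref{i2})--(\ref{i4}) therefore give $U\le U(\rho,\bar s)+h/4+Cd^{-2}$. Setting $\rho'=0$ changes $U(\rho,\bar s)$ by $O(\tilde P/d)$. Altogether,
\begin{equation}\label{lower}
\mathcal H\ge(1-C/d)H'+H''+h/2-Cd^{-2},
\end{equation}
where $H'=-\nabla_{\rho'}^2+P^-$ and $H''=-\nabla_{\rho''}^2-U(\rho,\bar s)|_{\rho'=0}$. If $k=0$ then $H'=0$, and if $k=2$ then $H''$ is a constant.

In the variable $\xi$, both $H'$ and $dH''$ are semiclassical operators with one nondegenerate well. The low levels and the rescaled ground state of such an operator converge to those of its harmonic approximation, and the ground state decays exponentially on the oscillator scale.\cite{simon83,agmon} Let $f(\rho)>0$ be the normalized ground state of $H'+H''$, with energy $\varepsilon_0=O(1/d)$. The gap above it is at least $cd^{-3/2}$, and $\|\bar P^jf\|\le Cd^{-j}$ for $j=1,2$. When $G=\kappa^2+O(d^{-1/2})$,
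\begin{equation}\label{eps0}
\varepsilon_0=\frac1d\Big[\sum_i\omega_i(0)-2-w(0,0)\Big]+O(d^{-3/2}).
\end{equation}
For such $G$, the ratio $f/f_0$ is bounded and approaches $\exp[-(\Omega_xx^2+\Omega_yy^2)/2]$, locally uniformly on the oscillator scales.

\begin{lemma}\label{inter}
The ground state of $H_{\rm out}$ is $u\bm e$, with $u>0$ normalized. Its energy is $E_I=E_\perp-G+\varepsilon$, where $\varepsilon=\varepsilon_0+O(d^{-2})$. The rest of the spectrum lies above $E_I+cd^{-3/2}$. The distance $\delta=\|u-\chi f\|$ is $O(d^{-1/4})$, and it is $O(d^{-1/2})$ if $k=0$.
\end{lemma}

\pf The variance of $s$ is at most $Cd$, so $\langle P\rangle\le(1+C/d)\bar P$ and $\langle U\rangle=U(\rho,\bar s)+O(d^{-2})$. Also $\bar P-P^-\le C\bar P^2$. The expectation of $\mathcal H$ in $\chi f$ is thus at most $\varepsilon_0+Cd^{-2}$. The right side of (\ref{lower}) has ground state $\chi f$, energy $\varepsilon_0-O(d^{-2})$, and a gap of at least $cd^{-3/2}$. The min-max principle gives the lowest eigenvalue $\varepsilon$ and the gap of $\mathcal H$. Taking the expectation of (\ref{lower}) in $u$ gives $\delta^2\le Cd^{-1/2}$ and $\langle u,hu\rangle\le Cd^{-2}$.

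Write $u=\chi g$. By (\ref{i1}), $g_\perp=g-\langle g\rangle$ has weighted norm $O(d^{-1/2})$. For $k=0$, put $U_1=U-U(\rho,\bar s)$ and average the eigenvalue equation over $s$:
\[
(H''-\varepsilon)\langle g\rangle=\langle U_1\rangle\langle g\rangle+\langle U_1g_\perp\rangle .
\]
Uniformly in $\rho$, $\langle U_1\rangle=O(d^{-2})$ and $\langle U_1^2\rangle=O(d^{-3})$. The right side therefore has norm $O(d^{-2})$, and the gap of $H''$ gives $\delta=O(d^{-1/2})$.

It remains to treat the other valleys when $N=6$. On the component $\bm e'$, Eqs.~(\ref{lower}) and (\ref{i4}) give $H_{\rm out}\ge E_I+\Delta/d-Cd^{-2}$. On the four remaining valleys we drop $P$ and the lateral kinetic energy, and (\ref{i4}) gives
\[
H_{\rm out}\ge E_I+h/2-(1-\gamma)\partial_s^2-C/d .
\]
By (\ref{Eperp}), a state in which $h$ has expectation $O(1/d)$ concentrates within $o(\sqrt d)$ of the minimum of $W$. Its expectation of $-d\,\partial_s^2$ then diverges, by the uncertainty principle. Hence these valleys lie above $E_I+1/d$ for large $d$. \epf

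\subsection{The interface state at the donor}

The donor lies where $u$ is exponentially small, so Lemma~\ref{inter} is not yet enough. We first extend it to each plane of constant $s$, for the ratio $g=u/\chi$.

\begin{lemma}\label{slice}
Let $n(s)=\|g(\cdot,s)-f\|_{L^2(\mathbb R^2)}$. Then $n(s)\le C[\delta+(s+\sqrt d)/d]$ for $s\le d/4$, and $n(s)\le d^C$ for all $s$.
\end{lemma}

\pf Put $\mathcal L=\gamma\partial_s^2-2\gamma b\,\partial_s$ and $H_s=-\nabla_\rho^2+P(\cdot,s)-U(\cdot,s)-\varepsilon$. The eigenvalue equation is $\mathcal Lg=H_sg$. We claim that
\[
H_s\ge-\Theta,\qquad\|H_sf\|\le\Theta,\qquad\Theta(s)=C_3\frac{s+\sqrt d}{d^2}+\one_{s>d/2}\,U_R(z\hat z).
\]
Indeed, $|U-U(\rho,\bar s)|$ has a bound of this form, and $|P-\bar P|\le C\bar P|s-\bar s|/d$. The second inequality then follows from the moments of $\bar P$. For the first, use $P\ge0$ and note that multiplying $P^-$ by a factor $a\in[0,1]$ lowers the ground energy of $H'$ by at most $C(1-a)/d$. Since $\mathcal L(g-f)=H_s(g-f)+H_sf$, Kato's inequality gives $(\mathcal L+\Theta)(1+n)\ge0$ in the weak sense.

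Choose $s_0\le4\bar s$ with $n(s_0)\le2\delta$ and $\chi(s_0)^2\ge1/(16\bar s)$. This is possible because the three conditions in turn each exclude weight at most $1/4$. Define $\eta\ge0$ by
\[
\eta(s_0)=0,\qquad\eta'(s)=\chi(s)^{-2}\int_s^{s_w}(s'+\sqrt d)\,\chi(s')^2ds',
\]
where $s_w=D$ for $s>s_0$ and $s_w=0$ for $s<s_0$. Then $\mathcal L\eta=-\gamma(s+\sqrt d)$ on each side of $s_0$. Moreover $|\eta'|\le Cd$. Between $s_0$ and $s_*$ this follows from $\chi(s)\ge\chi(s_0)$. Elsewhere it follows from
\[
\chi(s')^2/\chi(s)^2\le\exp\{-c[(s'-s_*)^2-(s-s_*)^2]/d\}.
\]

Next let $\zeta(0)=0$ and $\zeta'=\theta(s/d)\,U_R(z\hat z)$, and put $\Xi=\exp[C_4(\eta/d^2+\zeta)]$. Using $\zeta''\le\zeta'/R+Cd^{-2}$, $\zeta'\le2/R$, and $b\ge c$ on the support of $\theta$, we find
\[
\frac{\mathcal L\Xi}\Xi\le-\gamma C_4\frac{s+\sqrt d}{d^2}-C_4\Big[c-\frac{\gamma(1+4C_4)}R\Big]\zeta'+\frac{CC_4^2}{d^2}.
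\]
The constants $C_3$ and $c$ do not depend on $R$. Taking first $C_4$, then $R$, then $d$ large, we obtain $(\mathcal L+\Theta)\Xi\le0$.

The flux $\chi^2\Xi^2[(1+n)/\Xi]'$ is therefore nondecreasing on each side of $s_0$. If it were positive somewhere to the right of $s_0$, or negative somewhere to the left, it would stay away from zero up to the wall. This is impossible, because $\int\chi^2(n^2+n'^2)\,ds$ is finite while $\int\chi^{-2}ds$ diverges at each wall. Hence $1+n\le(1+2\delta)\,\Xi$. Both bounds follow, since $\zeta=0$ for $s\le d/4$ and $\zeta\le C\ln d$ everywhere. \epf

\begin{lemma}\label{atdonor}
Let $G=\kappa^2+O(d^{-1/2})$ and $M=f_0\,\chi(d)\,d^\nu e^J$. Then $u/M\to\Phi$ in $H^1$ on the ball $r\le R$.
\end{lemma}

\pf Let $X_\tau=(\rho_\tau,z_\tau)$ be the diffusion with generator $\nabla_\rho^2+\mathcal L$, driven by $B$ and started at $\bm r$, where $r\le R+1$. Let $\vartheta_0=\int_0^1d\sigma/v$ and $T=(\vartheta_0+1)d$. The Feynman--Kac formula for $u$, divided by $\chi$, reads
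\begin{equation}\label{FK}
g(\bm r)=\mathbb E\Big[g(X_T)\exp\int_0^T(\varepsilon+U-P)(X_\tau)\,d\tau\Big].
\end{equation}

\emph{The path.} Let $Y_\tau=(S_\tau-d)\hat z$ be the path without noise, so that $\dot S=-2\gamma b(S)$ and $S_0=d$. By (\ref{b}), $2\gamma b(s)=v(s/d)+O(d^{-1/4})$. Thus $S_{\vartheta d}/d$ converges uniformly to the solution $\sigma(\vartheta)$ of $\dot\sigma=-v(\sigma)$, $\sigma(0)=1$, which vanishes for $\vartheta\ge\vartheta_0$. Since $b\ge c\sqrt{s/d}$ for $s\ge C\sqrt d$, we also have $S_T\le C\sqrt d$ and $|Y_\tau|\ge c_1\tau$ on $[0,T]$.

Because $b$ increases, the drift always reduces the vertical distance between $X$ and $Y$. Starting from the last time this distance vanished, or from $\tau=0$, we find that it is at most $|z|+2\sup_{\tau'\le\tau}|B_{\tau'}|$. So $|X_\tau-Y_\tau|\le2r+3m(\tau)$. Within any fixed distance of the donor $b\to\beta$, and $2\gamma\beta=2/\nu$. All the hypotheses of Lemma~\ref{path} therefore hold. Changing variable from $\tau$ to $S$, and using (\ref{cR}) and (\ref{b}),
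\begin{equation}\label{det}
\int_0^T\Big[U_R(Y_\tau)-\frac2d\Big]d\tau=\nu\ln d+c_R+\int_0^1\Big[\frac{2\sigma}{(1-\sigma)v}-\frac\nu{1-\sigma}\Big]d\sigma+o(1).
\end{equation}

\emph{Replacing $g(X_T)$ by $f(\rho_T)$.} Since $P\ge0$, the exponential in (\ref{FK}) is at most $C\exp\int_0^TU_R(z_\tau\hat z)\,d\tau$. This bound depends only on the vertical motion. Its root mean square is $O(d^\nu)$, by Lemma~\ref{path} and Eq.~(\ref{det}). The lateral motion is independent of the vertical motion, and the density of $\rho_T$ has $L^2$ norm $O(d^{-1/2})$. The lateral average of $|g(X_T)-f(\rho_T)|$ is thus at most $Cd^{-1/2}n(z_T+d)$.

Outside the event $N_1>d^{1/20}$ we have $z_T+d\le d^{2/3}$. That event has probability $O(e^{-cd^{1/10}})$, and its contribution is negligible because $n\le d^C$. By Lemma~\ref{slice}, the replacement changes (\ref{FK}) by at most $Cd^{\nu-1/2}(\delta+d^{-1/3})$. By Lemma~\ref{inter}, this is $o(f_0d^\nu)$ for each of $k=0,1,2$.

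\emph{The remaining expectation.} After the replacement, the integrand is $f_0\exp\int_0^TU_R(Y_\tau)\,d\tau$ times the ratio (\ref{ratio}) times a bounded factor. In the bounded factor, $\int_0^Tw\,d\tau/d$ converges to the integral of $w(0,\sigma(\vartheta))$. The rest depends in the limit only on the rescaled lateral path $\rho_{\vartheta d}/\sqrt d$. This path converges in law to a Brownian motion started at zero, and becomes independent of $B$ on every fixed time interval. Since $I(\bm r)$ is a limit in mean of functionals of such intervals, the expectation factorizes in the limit.

Each rescaled coordinate $x_\vartheta$, which has generator $\partial_x^2$, contributes the factor
\[
\mathbb E\exp\Big\{\int_0^{\vartheta_0+1}\big[\omega_i(0)-\omega_i(\sigma(\vartheta))^2x_\vartheta^2\big]d\vartheta-\tfrac12\omega_i(0)\,x_{\vartheta_0+1}^2\Big\}.
\]
Here we have included the term $\omega_i(0)/d$ of Eq.~(\ref{eps0}). The backward equation for this expectation is solved by $a(\vartheta)e^{-\Lambda_ix^2/2}$, with $\dot\Lambda_i=2(\Lambda_i^2-\omega_i^2)$ and $\dot a/a=\Lambda_i-\omega_i(0)$. For $\vartheta\ge\vartheta_0$ we have $a=1$ and $\Lambda_i=\omega_i(0)$. This is Eq.~(\ref{ric}), and the factor equals $\exp\{-\int_0^1[\Lambda_i-\omega_i(0)]\,d\sigma/v\}$.

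Collecting the factors with (\ref{eps0}) and (\ref{det}), we obtain $g(\bm r)/(f_0d^\nu e^J)\to e^{c_R}\mathbb EI(\bm r)$. Also $\chi(d+z)/\chi(d)\to e^{-\beta z}$. Thus $u/M\to\Phi$ boundedly on $r\le R+1$. The equation for $u$ then bounds $u/M$ in $H^2$ on $r\le R$, which gives convergence in $H^1$. \epf

\section{\label{sec:four}Results}

\subsection{Dependence on $A$-gate voltage and donor depth}

\begin{theorem}\label{main}
Let $d\to\infty$ through depths for which $|Z|$ stays bounded away from zero. There is a threshold bias
\begin{equation}\label{Gc}
G_c=\kappa^2+E_\perp(G_c)+\frac1d\Big[\sum_i\omega_i(0)-2-q+w(0,1)-w(0,0)\Big]+O(d^{-3/2})
\end{equation}
with the following properties. With $\chi$ taken at $G=G_c$, put
\begin{equation}\label{t}
t=4\pi\,|Z|\,f_0\,\chi(d)\,d^{\nu}e^{J}.
\end{equation}
Then, uniformly for $0\le G\le G_{\max}$, the hyperfine coupling of the ground state is
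\begin{equation}\label{A}
\frac{A(G)}{A_0}=\frac12\bigg[1-\frac{G-G_c}{\sqrt{(G-G_c)^2+4t^2}}\bigg]+o(1).
\end{equation}
For $|G-G_c|\le d^{-2}$, the gap between the two lowest levels is $[1+o(1)]\sqrt{(G-G_c)^2+4t^2}$.
\end{theorem}

\pf We write $u$ for $u\bm e$. Let $\tilde E=-\kappa^2+[q-w(0,1)]/d$. The energy $E_I=-G+O(d^{-1/2})$ is continuous in $G$. Hence there is an interval of $G$ on which $|E_I-\tilde E|\le d^{-7/4}$, with the two extreme values taken at its ends. We first work on this interval, where Lemma~\ref{atdonor} applies. There $\|Ku\|=O(M)$, and $M$ is exponentially small by (\ref{logchi}).

\emph{Only two levels are low.} Take a smooth partition $j_1^2+j_2^2=1$ on the scale $d$, with $j_2=1$ for $r\le c_2d/2$ and $j_2=0$ for $r\ge c_2d$. The IMS localization formula\cite{simon83} gives
\[
H\ge j_1H_{\rm out}\,j_1+j_2\,(H_b-Cc_2-C/d)\,j_2-Cd^{-2}.
\]
Choose $c_2<1/2$ so that $Cc_2$ is less than half the gap of $H_b$. By Lemma~\ref{inter}, $H$ is then at least $E_I+cd^{-3/2}$ on a subspace of codimension two.

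\emph{The crossing.} Let $\Pi=1-|u\rangle\langle u|$ and $H^0=E_I|u\rangle\langle u|+\Pi H\Pi$. The difference $H-H^0=K-\Pi K\Pi$ has norm $O(M)$. So $H^0$ also has at most two levels below $E_I+cd^{-3/2}$, and one of them is $u$.

To find the other, put $F=G\phi_0'(1)/d$ and solve $(H_b+\kappa^2)\psi_1=-z\psi$. This is possible because $\langle\psi,z\psi\rangle=0$. Both $\psi$ and $\psi_1$ decay exponentially.\cite{agmon} Expanding the potentials in (\ref{H}) about the donor gives
\[
\|(H-\tilde E)\,j_2(\psi+F\psi_1)\|=O(d^{-2}).
\]
The overlap of this trial state with $u$ tends to zero, and $\Pi$ commutes with $H^0$. Hence $H^0$ has a normalized eigenvector $\psi_d\perp u$ with energy $E_D=\tilde E+O(d^{-2})$, and $\|\psi_d-\psi\|\to0$.

The continuous function $E_D-E_I$ changes sign on our interval. We define $G_c$ to be a zero of it. Equation~(\ref{Gc}) then follows from (\ref{eps0}).

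\emph{Near the threshold.} Fix $H^0$, $u$ and $\psi_d$ at $G_c$. The lowest level of $H^0$ is doubly degenerate, with a gap of at least $cd^{-3/2}$ above it. For $|G-G_c|\le d^{-2}$, the perturbation
\[
H(G)-H^0=K-\Pi K\Pi+(G-G_c)(\phi-1)
\]
has norm $O(M+|G-G_c|)$, which is small compared with this gap. By Lemmas~\ref{tail} and \ref{atdonor},
\[
|\langle\psi_d,Ku\rangle|=M\big(|\langle K\psi,\Phi\bm e\rangle|+o(1)\big)=[1+o(1)]\,t .
\]
Also $\langle u,Ku\rangle=O(M^2)$, $\|(\phi-1)\psi_d\|\to0$ and $\|\phi u\|\to0$. With a suitable phase for $u$, degenerate perturbation theory gives the effective Hamiltonian in the basis $(\psi_d,u)$:
\[
E_D+\begin{pmatrix}0&t\\t&G_c-G\end{pmatrix}+o(t+|G-G_c|).
\]
This proves the statement about the gap. It also shows that the ground state is $\Psi=\mu_1\psi+\mu_2u+o(1)$ in norm, where $|\mu_1|^2$ is the explicit term in (\ref{A}).

On any fixed ball, $u\to0$ in $L^2$, while the eigenvalue equation bounds $\Psi$ in $H^2$. The embedding of $H^2$ in the continuous functions on a ball is compact, so $\Psi(0)=\mu_1\psi(0)+o(1)$. This proves (\ref{A}) for $|G-G_c|\le d^{-2}$.

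\emph{Away from the threshold.} A ground state exists for every $G\in[0,G_{\max}]$. Indeed $H$ and $H_{\rm out}$ have the same essential spectrum, and there is a trial state below it: $\chi f\bm e$ for $G\ge\kappa^2/2$, and $j_2\psi$ for smaller $G$. The ground energy $E(G)$ is concave, so $\langle\Psi,\phi\Psi\rangle$ does not increase with $G$. Since $t\ll d^{-2}$, this expectation is $1+o(1)$ at $G_c-d^{-2}$ and $o(1)$ at $G_c+d^{-2}$.

For $G\ge G_c+d^{-2}$ it is therefore $o(1)$. As $\phi\ge0$ everywhere and $\phi\to1$ near the donor, $\Psi\to0$ in $L^2$ on fixed balls. For $G\le G_c-d^{-2}$ we use $E(G)\le-\kappa^2+o(1)$, which follows from the trial state $j_2\psi$. Extending $\Psi$ by zero outside the layer,
\[
\langle\Psi,H_b\Psi\rangle\le E(G)-G\langle\Psi,(\phi-1)\Psi\rangle+C/d\le-\kappa^2+o(1).
\]
The gap of $H_b$ forces $\Psi\to\psi$ up to a phase. In both cases the $H^2$ bound gives convergence at the nucleus, which completes the proof. \epf

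Apart from the bulk numbers $\kappa$ and $Z$, Eq.~(\ref{t}) requires only the ordinary differential equations (\ref{ric}) and (\ref{chi}). For a planar gate without images it can be evaluated in closed form. Let $a_1=2.338\ldots$, so that $\Ai(-a_1)=0$ and $\Ai'(-a_1)=0.7012\ldots$

\begin{corollary}\label{planar}
For $\phi=\sigma$ and $q=w=0$,
\begin{align}
G_c&=\kappa^2\big[1+a_1(\beta d)^{-2/3}\big]-2/d+O(d^{-4/3}),\\
t&=[1+o(1)]\,\frac{2\cdot4^\nu e^{-4\nu/3}\beta^{1/6}}{\Ai'(-a_1)}\;|Z|\;d^{\,\nu-13/12}\exp\Big[-\frac23\beta d+\frac23a_1(\beta d)^{1/3}\Big].\label{tplanar}
\end{align}
\end{corollary}

\pf Here $f_0=\pi^{-1/2}d^{-3/4}$ and $J=-\nu\int_0^1d\sigma/(1+\sqrt\sigma)=\nu(\ln4-2)$. Let $\ell=(\gamma d/G_c)^{1/3}$ and $x=d/\ell-a_1$. Up to exponentially small relative corrections from the back gate,
\[
E_\perp=\frac{a_1\gamma}{\ell^2},\qquad\chi(d)=\frac{\Ai(x)}{\sqrt\ell\,\Ai'(-a_1)}.
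\]
Equation~(\ref{Gc}) gives the stated $G_c$. It also gives $\gamma x/\ell^2=G_c-E_\perp=\kappa^2-2/d+O(d^{-3/2})$, so that
\[
x^{3/2}=(d-a_1\ell)\,\frac{\sqrt x}\ell=\beta d-a_1(\beta d)^{1/3}-\nu+o(1),\qquad x^{1/4}\sqrt\ell=[1+o(1)]\,d^{1/3}\beta^{-1/6}.
\]
Inserting $\Ai(x)\sim e^{-2x^{3/2}/3}/(2\sqrt\pi x^{1/4})$ in (\ref{t}) gives (\ref{tplanar}). \epf

Table~\ref{tab} lists the exponents. For the isotropic hydrogenic donor, $\beta=\nu=1$ and $Z=\pi^{-1/2}$, and the constant multiplying $d^{-1/12}$ in (\ref{tplanar}) is $1.70$.

\begin{table}[h]
\caption{\label{tab}Decay length and Coulomb exponent for $\gamma=0.2079$. The binding energies are those quoted in Refs.~\onlinecite{faulkner} and \onlinecite{pica}.}
\begin{tabular}{|l|c|c|c|}\hline
Donor&Binding energy (meV)&$1/\beta$ (nm)&$\nu$\\\hline
One valley&31.27&1.154&1.75\\
Sb&42.74&0.987&1.50\\
P&45.59&0.956&1.45\\
As&53.76&0.880&1.34\\
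Bi&70.98&0.766&1.16\\\hline
\end{tabular}
\end{table}

The Hamiltonian of Calder\'on \emph{et al.}\cite{calderon06} has a planar gate and a thick oxide. With $Q=(\epsilon_{\rm Si}-\epsilon_{\rm ox})/(\epsilon_{\rm Si}+\epsilon_{\rm ox})$, it corresponds to $q=Q/2$ and $w=2Q[\,|\xi|^2+(1+\sigma)^2]^{-1/2}$. Then $\Omega_i^2=(1+Q)/d^3$, and $J$ gains the term $-\nu Q\int_0^1\sqrt\sigma\,d\sigma/(1+\sigma)$. Equation~(\ref{t}) becomes
\begin{equation}\label{timage}
t=4\sqrt\pi\,|Z|\,(1+Q)^{1/4}\,d^{-3/4}\,(4d)^\nu\,e^{-2\nu-\nu Q(2-\pi/2)}\,\chi(d).
\end{equation}
The minimum gap that they estimated variationally is asymptotic to $2t$. Both effects they suggested can be read off from this formula. The anisotropy enters through $\beta$ and $\nu$, which contain the longitudinal mass, and $\nu$ differs from its isotropic value of one. The factor $(4d)^\nu$ is the analogue of the Coulomb factor in field ionization.\cite{smirnov,ppt} The bound final state supplies $d^{-3/4}$ and the normalization of $\chi$.

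For six valleys, suppose that the tails in the two $z$ valleys have equal modulus $Z_0$ and that $\bm e=(e^{i\varphi},e^{-i\varphi})/\sqrt2$. Then $|Z|=\sqrt2Z_0|\cos(\varphi-\varphi_0)|$ for a constant $\varphi_0$. When $\varphi$ is the valley wave number times $d$, this is the oscillation found in Ref.~\onlinecite{calderon08}. The hypothesis on $|Z|$ in the theorem excludes its nodes.

\subsection{Dependence on back gate depth and gate shape}

For a planar gate above an oxide of thickness $d_{\rm ox}$, the threshold voltage measured from flat band is
\begin{equation}
V_c=\frac{D+(\epsilon_{\rm Si}/\epsilon_{\rm ox})\,d_{\rm ox}}{d}\;G_c\times19.94\ {\rm mV}.
\end{equation}
By (\ref{A}), for any of the gates considered, $A/A_0$ falls from $0.9$ to $0.1$ over a voltage interval
\begin{equation}
\delta V=[1+o(1)]\,\frac{16\,t}{3G_c}\,V_c .
\end{equation}
In Corollary~\ref{planar}, neither $G_c$ nor $t$ depends on $D$ to the stated accuracy. A closer back gate therefore reduces the threshold voltage and the width in the same proportion.

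For one valley, reflection of the layer shows that the corollary also holds for negative bias, with $d$ replaced by $D-d$. The electron then moves to the back gate. The ratio of the negative to the positive threshold tends to $-d/(D-d)$. This gives the limiting size, for a planar gate, of the asymmetry due to the interfaces that was reported in Ref.~\onlinecite{kettle}.

For a general gate, Eqs.~(\ref{t}) and (\ref{logchi}) give
\begin{equation}\label{rate}
\ln t=-\beta d\int_0^1\sqrt{\phi_0(\sigma)}\;d\sigma+O(d^{3/4}).
\end{equation}
As an example, model a narrow strip by a line charge at height $ad$ above the interface, in a uniform dielectric with a grounded back gate. Up to normalization and an additive constant,
\[
\phi=\ln\frac{\xi_y^2+(\sigma+a)^2}{\xi_y^2+(2\lambda+a-\sigma)^2}.
\]
This satisfies (i) and (ii) with $k=1$, and $\phi_0$ is strictly concave on $[0,1]$. Hence $\sigma<\phi_0<1$ on $(0,1)$, and the integral in (\ref{rate}) lies strictly between $2/3$ and $1$. At the same depth, the narrow gate gives an exponentially sharper step than a planar gate. The back gate depth now enters the exponent itself, through $\lambda$.

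\section{\label{sec:five}Conclusions and implications for device modeling}

We have shown that the hyperfine curve of a deep donor converges to a two-level step, and we have found the position and width of that step. The width factorizes into a property of the bulk donor and a property of the device. Two central cell models with the same binding energy and the same $|Z|$ give the same limiting curve about their thresholds. One bulk calculation of the tail, for example by the methods of Refs.~\onlinecite{rahman07} and \onlinecite{gamble}, therefore serves for all large depths and all the gate shapes considered here.

The result has limits. It is asymptotic, and we have not bounded the error at a given depth. In Corollary~\ref{planar} some of the neglected terms are of relative order $(\beta d)^{-1/3}$, which is about $0.4$ for P at $15$\,nm, so numerical work is still needed for accurate values at such depths. The error in (\ref{Gc}) is much larger than the width of the step, and the quadratic Stark shift below the threshold lies within the error of (\ref{A}). We have not evaluated $Z$ for anisotropic masses. Finally, the model has flat, impenetrable interfaces and a donor on the axis of the gate, and it omits the singular image attraction close to the metallic back gate.

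\begin{thebibliography}{99}
\bibitem{kane} B.E. Kane, Nature \textbf{393}, 133 (1998).
\bibitem{tosi} G. Tosi, F.A. Mohiyaddin, V. Schmitt, S. Tenberg, R. Rahman, G. Klimeck and A. Morello, Nat. Commun. \textbf{8}, 450 (2017).
\bibitem{kettle} L.M. Kettle, H.-S. Goan, S.C. Smith, C.J. Wellard, L.C.L. Hollenberg and C.I. Pakes, Phys. Rev. B \textbf{68}, 075317 (2003).
\bibitem{kohn} W. Kohn and J.M. Luttinger, Phys. Rev. \textbf{98}, 915 (1955).
\bibitem{faulkner} R.A. Faulkner, Phys. Rev. \textbf{184}, 713 (1969).
\bibitem{smit} G.D.J. Smit, S. Rogge, J. Caro and T.M. Klapwijk, Phys. Rev. B \textbf{68}, 193302 (2003).
\bibitem{martins} A.S. Martins, R.B. Capaz and B. Koiller, Phys. Rev. B \textbf{69}, 085320 (2004).
\bibitem{friesen} M. Friesen, Phys. Rev. Lett. \textbf{94}, 186403 (2005).
\bibitem{rahman07} R. Rahman \emph{et al.}, Phys. Rev. Lett. \textbf{99}, 036403 (2007).
\bibitem{pica} G. Pica \emph{et al.}, Phys. Rev. B \textbf{90}, 195204 (2014).
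\bibitem{calderon06} M.J. Calder\'on, B. Koiller, X. Hu and S. Das Sarma, Phys. Rev. Lett. \textbf{96}, 096802 (2006).
\bibitem{calderon08} M.J. Calder\'on, B. Koiller and S. Das Sarma, Phys. Rev. B \textbf{77}, 155302 (2008).
\bibitem{rahman09} R. Rahman \emph{et al.}, Phys. Rev. B \textbf{80}, 165314 (2009).
\bibitem{koh} S.Y. Koh \emph{et al.}, arXiv:2602.12248 (2026).
\bibitem{donofrio} L. D'Onofrio, E. Ferraro and M. De Michielis, arXiv:2607.29123 (2026).
\bibitem{smirnov} B.M. Smirnov and M.I. Chibisov, Sov. Phys. JETP \textbf{22}, 585 (1966).
\bibitem{ppt} A.M. Perelomov, V.S. Popov and M.V. Terent'ev, Sov. Phys. JETP \textbf{23}, 924 (1966).
\bibitem{helffer} B. Helffer and J. Sj\"ostrand, Commun. Partial Differ. Equ. \textbf{9}, 337 (1984).
\bibitem{bonthonneau} Y. Guedes Bonthonneau, L. Morin and N. Raymond, arXiv:2611.20764 (2026).
\bibitem{jona} G. Jona-Lasinio, F. Martinelli and E. Scoppola, Commun. Math. Phys. \textbf{80}, 223 (1981).
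\bibitem{simonbook} B. Simon, \emph{Functional Integration and Quantum Physics} (Academic Press, New York, 1979).
\bibitem{bl} H.J. Brascamp and E.H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976), Theorem 4.1.
\bibitem{simon83} B. Simon, Ann. Inst. H. Poincar\'e A \textbf{38}, 295 (1983).
\bibitem{agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).
\bibitem{gamble} J.K. Gamble \emph{et al.}, Phys. Rev. B \textbf{91}, 235318 (2015).
\end{thebibliography}

\end{document}
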